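\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Competitive Secretary Problem with Deferred Selections:\\ Equilibria and Sharp Bounds for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the secretary game of Ezra, Feldman and Kupfer, in which $k$ agents compete over $n$ awards and an award stays available until somebody takes it.
For random tie breaking, they exhibit an equilibrium that attains a $1-1/k$ fraction of the optimal welfare. We find the exact fraction for every $k$; it is $1-(0.5872\ldots-o(1))/k$.
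For ranked tie breaking, they analyze three agents and leave the general case open. We solve it for every $k$ as $n\to\infty$: all subgame perfect equilibria have the same limiting thresholds and winning probabilities, given by an explicit recursion.
We then make their convergence theorem sharp. The amount that the agent of rank $i$ gains from deferred selections is
$\Theta\big((\frac{k}{i(k+1-i)})^{3/2}k^{-3/(2e)}e^{-k/e}\big)$, uniformly over all ranks.
Finally, the welfare guarantee of the best equilibrium under ranked tie breaking tends to $1-1/e$.
\end{abstract}

\section{Introduction}

The secretary problem asks for a rule that picks the best of $n$ awards, presented one by one in random order, when each award must be accepted or rejected on the spot. The optimal success probability tends to $1/e$ (see \cite{Ferguson}). A lone decision maker who could return to past awards would simply wait until the end.

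\paragraph{Competing Agents.}
Waiting is no longer free when others want the same awards. Ezra, Feldman and Kupfer \cite{EFK} introduced a game in which any of $k$ agents may take any past award that is still unassigned, and each agent wants to end up with a higher award than her rivals. Conflicts are settled either by a fair lottery or by a fixed ranking of the agents.

For random tie breaking, they give a subgame perfect equilibrium (SPE) whose expected welfare is at least a $1-1/k$ fraction of the optimum, and show that a loss of order $1/k$ is unavoidable. For ranked tie breaking, their main theorem says that the winning probability $p_{i,k}$ of agent $i$ tends, as $k\to\infty$, to her probability $q_i$ of receiving the best award when selections must be immediate. They analyze the 3-agent game and pose its extension to any number of agents as an open problem. We settle this problem for large $n$, and find the sharp form of both theorems.

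\subsection{Our Results and Techniques}

\subsubsection{Random Tie-Breaking}

\begin{theorem*}(Theorem \ref{thm:random})
The worst-case welfare ratio of the SPE of \cite{EFK} is exactly $1-\gamma_k/k$, for an explicit sequence $\gamma_k$ whose supremum and limit are $\gamma=e^{-1}+\int_1^\infty e^{-s}\frac{ds}{s}=0.5872\ldots$
\end{theorem*}

The proof refines the counting argument of \cite{EFK} by coupling the selection times with their scaling limit.

\subsubsection{Ranked Tie-Breaking}

Our main results concern the ranked rule. The first describes its equilibria.

\begin{theorem*}(Informal Theorem \ref{thm:spe})
For every $k$, an explicit recursion gives thresholds and numbers $p_{1,k},\dots,p_{k,k}$ such that every SPE, pure or mixed, follows these thresholds and lets agent $i$ win with probability $p_{i,k}$, up to an error of $30^k/n$.
\end{theorem*}

The two lowest-ranked active agents race for the best award so far. Backward induction shows that the race ends when taking the award and losing it are equally good. For $k=3$ the winning probabilities are about $0.409$, $0.295$ and $0.295$. This corrects the values in the arXiv version of \cite{EFK}; see Example~\ref{ex:small}.

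\begin{theorem*}(Theorem \ref{thm:rate})
Uniformly over $1\le i\le k$,
\[
p_{i,k}-q_i=\Theta\left(\Big(\frac{k}{i(k+1-i)}\Big)^{3/2}k^{-\frac{3}{2e}}e^{-k/e}\right).
\]
For fixed $i$ the convergence is monotone, and $p_{i,k}-q_i\sim c_i\,k^{-3/(2e)}e^{-k/e}$ with $c_i>0$.
\end{theorem*}

Thus the gain from deferral goes mostly to the two ends of the ranking, and an agent in the middle gains less by a factor of order $k^{3/2}$. The proof has three parts. A Laplace transform identity locates the first selection time up to a factor $1+o(1)$. A quadratic contraction shows that, as far as agent $i$ is concerned, the difference between the two models arises mostly when $i+O(1)$ agents are active. A linear recursion, which we estimate by ballot arguments, then carries this difference up to $k$ agents.

The description of the equilibria also reveals a cost of ranking.

\begin{theorem*}(Informal Theorem \ref{thm:welfare})
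As $n\to\infty$ and then $k\to\infty$, the worst-case welfare ratio of the best SPE tends to $1-1/e$.
\end{theorem*}

\subsection{Related Work}

\paragraph{Competing Agents.}
The closest work is \cite{EFK}; we refer throughout to the statements of its arXiv version. Games with immediate selections were studied by Immorlica, Kleinberg and Mahdian \cite{IKM} for random tie breaking, and by Karlin and Lei \cite{KL} for ranked tie breaking. Gensbittel, Pizarro and Renault \cite{GPR} combine competition and recall for two players who know the value distribution. The equalization of payoffs in a race is familiar from preemption games \cite{FT}, and the sorting step in our recursion has the same form as in sequential stochastic assignment \cite{DLR}.

\paragraph{Multiple-Choice Secretaries.}
The numbers $q_i$ are the thresholds of Gilbert and Mosteller \cite{GM} for catching the best award with several choices. Matsui and Ano \cite{MA} proved that $q_1+\dots+q_k$ is the optimal success probability with $k$ choices. Corrections of order $1/n$ for fixed $k$ appear in \cite{GS}. Ortiz-Angel and Soto \cite{OS} obtain failure probability of order $k^{-1/(2e)}e^{-k/e}$ with one threshold, in a matroid setting. Inserted into the argument of \cite{EFK}, this gives $p_{i,k}-q_i=O(k^{-1/(2e)}e^{-k/e})$, with no lower bound and no dependence on $i$.

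\paragraph{Travelling Waves.}
Our thresholds behave like a Fisher--KPP front with the logarithmic correction of Bramson \cite{Bramson}. Brunet and Derrida \cite{BD} found an exact transform identity for a closely related lattice front, and read off the correction from its first-order expansion. Lemma~\ref{lem:front} adapts their idea, adding monotonicity and Tauberian arguments. The three-block estimate in Appendix~\ref{app:kernel} is standard in the theory of ballot theorems \cite{AR}.

\subsection{Paper's Structure}

Section~\ref{sec:model} defines the game. Sections~\ref{sec:random} and~\ref{sec:ranked} treat the two tie-breaking rules, and Section~\ref{sec:future} lists what remains open. Three proofs are deferred to the appendices.

\section{Model}\label{sec:model}

We use the model of \cite{EFK}. Awards $y_1\ge\dots\ge y_n\ge0$ arrive in uniformly random order, one in each of the rounds $1,\dots,n$. Equal values are ordered by index. As usual, the agents learn only the relative order of the awards that have arrived. There are $k$ agents, $2\le k\le n$, and an agent is \emph{active} until she receives an award.

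In every round, after the arrival, the active agents simultaneously pass or select an \emph{available} award, that is, one that has arrived and is unassigned. A selected award is assigned to one of the agents who selected it: a uniformly random one under \emph{random tie breaking}, and the one of smallest index (highest rank) under \emph{ranked tie breaking}. After round $n$, active agents must keep selecting until all are served. A history records the relative order and the assignments so far. A strategy maps histories to possibly random actions.

An agent takes the $j$th place if her award is the $j$th highest assigned one, and she \emph{wins} if $j=1$. She compares her vectors of place probabilities lexicographically. The \emph{welfare} is the sum of the assigned awards, and $\OPT=y_1+\dots+y_k$.

The best award so far is the \emph{leading} award. An award that leads on arrival is a \emph{record}. The game is \emph{open} if the leading award is available, and \emph{closed} otherwise. Throughout, $Z,Z_1,Z_2,\dots$ are independent and uniform on $(0,1)$. We use two standard facts, both valid conditionally on any history up to round $t\le n$.
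\begin{itemize}
\item[(R1)] The time of the next record is distributed as $\lceil t/Z\rceil$, where a value above $n$ means that there is none.
\item[(R2)] None of $y_1,\dots,y_k$ has arrived with probability $\binom{n-t}{k}/\binom nk\le(1-t/n)^k$.
\end{itemize}
We write $a_+=\max\{a,0\}$ and $a\wedge b=\min\{a,b\}$. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

\paragraph{Equilibrium notions.}
A profile is an SPE if there is no history at which an agent prefers a unilateral deviation. In particular, no deviation from an SPE raises the deviator's winning probability at any history.

\section{Random Tie-Breaking}\label{sec:random}

Let $\sigma$ be the following SPE from \cite{EFK}. In a round $t<n$ with $\ell$ active agents, everybody selects the leading award if it is available and $t>n/\ell$ (for $\ell=2$, if $t\ge n/2$), and passes otherwise. From round $n$ on, everybody selects the best available award. Define
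\[
\zeta_1=\frac1k,\qquad \zeta_{m+1}=\max\Big\{\frac1{k-m},\frac{\zeta_m}{Z_m}\Big\},\qquad
\gamma_k=\sum_{m=1}^{k-1}\E\big[(1-\zeta_m)_+^k\big].
\]
For example, $\gamma_2=1/4$ and $\gamma_3=113/108-\ln2\approx0.353$.

\begin{theorem}\label{thm:random}
For all $n\ge k$ and all awards, the expected welfare of $\sigma$ is at least $(1-\gamma_k/k)\OPT$. For no $k$ can $\gamma_k$ be replaced by a smaller number. Moreover, $\gamma_k\le\gamma$ and $\gamma_k\to\gamma$, where $\gamma=e^{-1}+\int_1^\infty e^{-s}\frac{ds}s$.
\end{theorem}

\begin{proof}
Let $A$ be the number of assigned awards outside $\{y_1,\dots,y_k\}$. The probability that $y_j$ is assigned is nonincreasing in $j$, by the exchange argument in the proof of \cite[Theorem 3.2]{EFK}. Chebyshev's sum inequality therefore bounds the expected welfare from below by $(1-\E[A]/k)\OPT$. Equality holds when $y_1=\dots=y_k=1$ and all other awards are $0$.

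Awards assigned from round $n$ on are among the top $k$. By (R1), the earlier assignments occur at those of the times $t_1,\dots,t_{k-1}$ that are below $n$, where
\[
t_1=T_k,\qquad t_{m+1}=\max\{T_{k-m},\lceil t_m/Z_m\rceil\},
\]
and $T_\ell\in[n/\ell,n/\ell+1]$ is the first round in which $\ell$ active agents are willing to select. Hence $t_m/n\ge\zeta_m$, and $t_m/n\to\zeta_m$ as $n\to\infty$. The leading award is outside the top $k$ exactly when none of the top $k$ has arrived. By (R2), $\E[A]\le\gamma_k$ and $\E[A]\to\gamma_k$ as $n\to\infty$. This proves the first two claims.

Put $P_m=(Z_1\cdots Z_{m-1})^{-1}$. Then $k\zeta_m\ge P_m$, and $k\zeta_m\to P_m$ for fixed $m$ as $k\to\infty$. So $(1-\zeta_m)_+^k$ is at most $e^{-P_m}$ and converges to it. The points $\ln P_2,\ln P_3,\dots$ form a Poisson process of rate one, which gives
$\sum_{m\ge1}\E[e^{-P_m}]=e^{-1}+\int_0^\infty e^{-e^x}dx=\gamma$. Dominated convergence completes the proof.
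\end{proof}

\section{Ranked Tie-Breaking}\label{sec:ranked}

Section~\ref{sec:general} collects preliminary facts. We describe the equilibria in Section~\ref{sec:kagent}, compare them with those of the immediate model in Section~\ref{sec:rate}, and evaluate their welfare in Section~\ref{sec:welfare}. The highest-ranked active agent is called the \emph{top} agent.

\subsection{General Observations}\label{sec:general}

\begin{lemma}\label{lem:basic}
The following hold in every SPE, at every history in round $t$.
\begin{enumerate}
\item[(a)] If the game is closed and $t<n$, the top agent passes.
\item[(b)] If the game is open and some agent is active, one of the active agents wins.
\item[(c)] An agent who receives the leading award in round $t\le n$, while another agent stays active, wins with probability exactly $t/n$.
\item[(d)] Let $t\le n-k$. If the game is closed, or at least two agents are active, then nobody selects a non-leading award.
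\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the top agent selects, she receives an award and loses. If she passes, she can take the next arrival, which may be $y_1$.

(b) Let $y$ be the best assigned award; if there is none, the claim is trivial. Until an award above $y$ is assigned, the game is open, so the top agent can win with positive probability by taking the leading award. During this time she therefore never selects an award below $y$. She is eventually served, so some award above $y$ is assigned.

(c) She wins if no further record arrives. If one does, some agent is still active by (a), and she loses by (b).

(d) An agent who passes now and always selects the leading award afterwards wins with positive probability. Indeed, records may arrive consecutively until she receives one, which takes at most $k$ rounds, and then stop. Now let $y$ be the lowest award selected with positive probability, and suppose it is not leading. The highest-ranked agent who may select $y$ receives it whenever she does so. She then loses. This is clear if the game is closed or another agent is served in this round, and otherwise it follows from (b). So she prefers to pass, a contradiction.
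\end{proof}

Lexicographic preferences are discontinuous, so the existence of an SPE needs an argument. We give one in Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:exist}
For $n\ge2k$ there is a pure SPE in which only leading awards are assigned up to round $n-k$, and the awards assigned in each later round are the best ones available.
\end{proposition}

One scalar recursion governs the lowest thresholds in both the immediate model ($\theta=0$) and the deferred model ($\theta=1$). Put $\xi_1=0$ and $f_1(x)=e^{\theta x}$ for $x\ge0$. Define $\xi_{\ell+1}$ by $\int_0^{\xi_{\ell+1}}f_\ell=1$, and let
\begin{equation}\label{eq:front}
f_{\ell+1}(x)=\begin{cases}\int_0^xf_\ell,&x\le\xi_{\ell+1},\\ e^{\theta(x-\xi_{\ell+1})},&x\ge\xi_{\ell+1}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:front}
For $\theta\in\{0,1\}$:
\begin{enumerate}
\item[(a)] The gaps $\xi_{\ell+1}-\xi_\ell$ are nonincreasing and at least $1/e$. Also $f_\ell(x)\le e^{x-\xi_\ell}$.
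\item[(b)] The sequence $e\xi_\ell-\ell-\frac32\ln\ell$ has a finite limit.
\item[(c)] $e^\ell\int_0^\infty e^{-ex}f_\ell(x)\,dx=O(\ell^{-1/2})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:front}.

\subsection{The $k$-Agent Game}\label{sec:kagent}

We define functions $w_j^\ell$ and $u_j^\ell(x)=\int_0^xw_j^\ell$ on $[0,\infty)$, for $1\le j\le\ell$. Put $b_1=0$ and $w_1^1(x)=e^x$. For $\ell\ge2$, let $b_\ell$ solve $u_{\ell-1}^{\ell-1}(b_\ell)=1$, and let
\begin{equation}\label{eq:rec}
w_j^\ell(x)=\begin{cases}\min\{u_{j-1}^{\ell-1}(x),1\}+(u_j^{\ell-1}(x)-1)_+,&x\le b_\ell,\\ e^{x-b_\ell}w_j^\ell(b_\ell),&x\ge b_\ell,\end{cases}
\end{equation}
with $u_0^{\ell-1}=\infty$ and $u_\ell^{\ell-1}=0$. The last coordinate follows \eqref{eq:front} with $\theta=1$, that is, $w_\ell^\ell=f_\ell$ and $b_\ell=\xi_\ell$. In particular,
\begin{equation}\label{eq:gaps}
1/e\le b_{\ell+1}-b_\ell\le b_2=\ln2 .
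\end{equation}
In terms of the normalized time $s=t/n=e^{-x}$, put
\[
W_j^\ell(s)=s\,w_j^\ell(\ln\tfrac1s),\qquad V_j^\ell(s)=s\,u_j^\ell(\ln\tfrac1s),\qquad p_{i,k}=e^{-b_k}w_i^k(b_k).
\]
We will see that $W_j^\ell$ and $V_j^\ell$ are the limiting winning probabilities of the $j$th of $\ell$ active agents in an open and a closed game, respectively. A change of variables gives
\begin{equation}\label{eq:VW}
V_j^\ell(s)=\E\big[W_j^\ell(s/Z)\one\{s/Z\le1\}\big].
\end{equation}

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(a)] For $x\le b_\ell$, the list $(w_j^\ell(x))_j$ is the decreasing rearrangement of $1,u_1^{\ell-1}(x),\dots,u_{\ell-1}^{\ell-1}(x)$. Both $w_j^\ell$ and $u_j^\ell$ are nonincreasing in $j$, and their sums over $j$ are $e^x$ and $e^x-1$.
\item[(b)] $u_j^\ell\le w_j^\ell$ and $w_j^{\ell+1}\le w_j^\ell$.
\item[(c)] $V_j^\ell$ is nonincreasing, and $V_j^\ell$ and $W_j^\ell$ are $1$-Lipschitz.
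\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate by induction. We prove (b) by induction on $\ell$, so we may assume $u_j^\ell\le u_j^{\ell-1}$ for $j<\ell$. The first inequality is clear for $\ell=1$. For $\ell\ge2$, on $[0,b_\ell]$ we have $w_j^\ell\ge u_j^{\ell-1}\ge u_j^\ell$ for $j<\ell$, and $w_\ell^\ell=u_{\ell-1}^{\ell-1}\ge u_{\ell-1}^\ell\ge u_\ell^\ell$. Beyond $b_\ell$ the difference $w_j^\ell-u_j^\ell$ is constant.

The second inequality holds on $[0,b_\ell)$ because \eqref{eq:rec} is monotone and $u_\ell^\ell\le1$ there. On $[b_\ell,b_{\ell+1}]$ we have $w_j^{\ell+1}\le\max\{1,u_j^\ell\}\le w_j^\ell$. Beyond $b_{\ell+1}$ both sides are proportional to $e^x$.

For (c), the derivatives $(V_j^\ell)'=u_j^\ell-w_j^\ell$ are nonpositive and sum to $-1$. The list $(W_j^\ell(s))_j$ is obtained by sorting $s,V_1^{\ell-1}(s),\dots,V_{\ell-1}^{\ell-1}(s)$ when $s\ge e^{-b_\ell}$, and is constant for smaller $s$. Sorting is $1$-Lipschitz in the maximum norm.
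\end{proof}

For $1\le j<\ell$, let $\tau_j^\ell$ be the solution of $V_j^{\ell-1}(s)=s$. Put $\tau_0^\ell=1$ and $\tau_\ell^\ell=\tau_{\ell-1}^\ell=e^{-b_\ell}$. By the lemma, $\frac12\ge\tau_1^\ell\ge\dots\ge\tau_\ell^\ell$.

\begin{theorem}\label{thm:spe}
Let $n\ge30^k$ and $\varepsilon=30^k/n$. Every SPE has the following properties.
\begin{enumerate}
\item Agent $i$ wins with probability within $\varepsilon$ of $p_{i,k}$.
\item Consider an open game in round $t\le n-k$ with $\ell\ge2$ active agents. If $t/n<\tau_\ell^\ell-\varepsilon$, nothing is assigned. If $t/n>\tau_\ell^\ell+\varepsilon$, the leading award is assigned, and the rank $j$ of its recipient among the active agents satisfies $\tau_j^\ell-\varepsilon\le t/n\le\tau_{j-1}^\ell+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We number the active agents by rank, and call their conditional winning probabilities \emph{payoffs}. Let $\epsilon_\ell=27^{\ell-1}k/n$. We prove two statements by induction on $\ell$, for all histories with $t\le n$ and $\ell$ active agents.
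\begin{itemize}
\item[$(W_\ell)$] If $\ell\ge2$ and the game is open before the selections of round $t$, the payoff of agent $j$ is within $26\epsilon_{\ell-1}$ of $W_j^\ell(t/n)$.
\item[$(V_\ell)$] If the game is closed after round $t$, her payoff is within $\epsilon_\ell$ of $V_j^\ell(t/n)$.
\end{itemize}
Statement $(V_1)$ holds with no error, by Lemma~\ref{lem:basic}(a,b).

Let $\ell\ge2$ and assume $(V_{\ell-1})$. Write $\epsilon=\epsilon_{\ell-1}$, so that $k/n\le\epsilon<1/14$. Write $\tau_j=\tau_j^\ell$, $a=\tau_\ell$, $F_j=V_j^{\ell-1}$ for $j<\ell$, and $F_\ell=F_{\ell-1}$.

In an open game with $t>n-k$, the top agent can secure $t/n$. Thus the payoffs and the numbers $W_j^\ell(t/n)$ lie in $[1-k/n,1]$ for $j=1$ and in $[0,k/n]$ for $j>1$. This gives $(W_\ell)$ for such $t$.

For $t\le n-k$ only the leading award is selected, and the game stays open until it is assigned. Suppose it goes to agent $m$ at time $s=t/n$. By Lemma~\ref{lem:basic}(c) and $(V_{\ell-1})$, the payoffs are
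\begin{equation}\label{eq:pay}
\big(F_1(s),\dots,F_{m-1}(s),\ s,\ F_m(s),\dots,F_{\ell-1}(s)\big),
\end{equation}
exactly in coordinate $m$ and up to $\epsilon$ elsewhere. An agent's action affects the history only if all higher-ranked agents pass. We therefore compare her actions conditionally on that event, whenever it has positive probability.

\emph{Step 1: if agent $m$ receives the award at time $s$ with positive probability, then $s\ge\tau_m-\epsilon$.}
Otherwise, let her pass until round $\lfloor n\tau_m\rfloor$ and select then, returning to her equilibrium strategy once an assignment occurs. If she receives the award, she gets at least $\tau_m-1/n$. If somebody else receives it at a time $s'\le\tau_m$, she gets at least $F_m(s')-\epsilon\ge\tau_m-\epsilon$. Both exceed $s$, a contradiction. By Lemma~\ref{lem:rec}(c), it follows that
\begin{equation}\label{eq:taker}
F_m(s)\le s+2\epsilon .
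\end{equation}

\emph{Step 2: if $s>a+5\epsilon$, the award is assigned at once.}
We use backward induction on $t\le n-k$. Suppose that everybody passes with positive probability, and let $X_j$ be the payoff of agent $j$ in that event. Agent $\ell$ is willing to pass, so $X_\ell\ge s$. By passing, agent $\ell-1$ gets an average of $X_{\ell-1}$ and a number that is at most $F_{\ell-1}(s)+\epsilon\le a+\epsilon<s$. So $X_{\ell-1}\ge s$ as well. This is impossible if $s>1/2$.

If $s\le1/2$, the induction hypothesis says that the award goes to some agent $m$ at time $s'=s+1/n$. One of the last two coordinates of \eqref{eq:pay} is then $F_{\ell-1}(s')\le a$. The other is $s'$ if $m\ge\ell-1$, and is $F_{\ell-2}(s')\le F_m(s')\le s'+2\epsilon$ otherwise. Hence $X_{\ell-1}+X_\ell\le a+s'+4\epsilon<2s$, a contradiction.

\emph{Step 3: payoffs for $s>a+5\epsilon$.}
Let $m$ be a possible recipient. If $m\ge2$, agent $m-1$ is willing to pass, and by Step 2 a lower-ranked agent then receives the award. Hence $F_{m-1}(s)\ge s-\epsilon$, which implies $s\le\tau_{m-1}+\epsilon$. Together with \eqref{eq:taker}, this shows that \eqref{eq:pay} becomes sorted after its $m$th coordinate is moved by at most $2\epsilon$. So the payoffs are within $4\epsilon$ of $(W_j^\ell(s))_j$.

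\emph{Step 4: payoffs for $s\le a+5\epsilon$.}
By Steps 1 and 2, the award is assigned at a time $s'\in[a-\epsilon,a+6\epsilon]$, to an agent $m$ with $\tau_m\le a+7\epsilon$. Note that $W_j^\ell(a)=F_j(a)$ for all $j$. For $j<m$, the payoff is within $7\epsilon$ of $F_j(a)$. For $j\ge m$,
\[
a\le F_j(a)\le F_m(a)\le\tau_m+(\tau_m-a)\le a+14\epsilon ,
\]
so by \eqref{eq:pay} the payoff lies in $[a-7\epsilon,a+21\epsilon]$ and is within $21\epsilon$ of $F_j(a)$. Since $|W_j^\ell(s)-W_j^\ell(a)|\le5\epsilon$, we obtain $(W_\ell)$.

To prove $(V_\ell)$, let $R=\lceil t/Z\rceil$ be the time of the next record. If $R>n$, the active agents lose. If $R\le n-k$, they are all still active in round $R$, and $(W_\ell)$ applies. If $n-k<R\le n$, the top agent is still active and can secure $R/n$, so all payoffs are within $k/n$ of $W_j^\ell(R/n)$, as above. Replacing $R$ by $t/Z$ costs at most $1/n$. Now \eqref{eq:VW} gives $(V_\ell)$ with error $27\epsilon$.

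The game starts open at time $1/n\le e^{-b_k}$, where $W_i^k=p_{i,k}$. As $26\epsilon_{k-1}\le\varepsilon$, the first property is $(W_k)$. The second follows from Steps 1--3.
\end{proof}

\begin{example}\label{ex:small}
For $x\ge\ln2$ we have $u_2^2(x)=e^x/2-\ln2$. Hence $e^{b_3}=2+2\ln2$, and
\[
p_{1,3}=\frac{\ln2}{1+\ln2}\approx0.4094,\qquad p_{2,3}=p_{3,3}=\frac1{2+2\ln2}\approx0.2953 .
\]
For $k=4$ the winning probabilities are about $0.3875$, $0.2445$, $0.1840$ and $0.1840$.
\end{example}

The values $0.38$ and $0.31$ in \cite[Theorem 4.1]{EFK} come from taking $1/t$ as the probability that the first record after round $n/2$ arrives in round $t$. That probability is $\frac{n/2}{t(t-1)}$. With this change, the calculation there gives the values above.

\subsection{Immediate vs.\ Non-Immediate Selection Models}\label{sec:rate}

Let $q_i$ be the limit, as $n\to\infty$, of the equilibrium probability that agent $i$ receives the best award when selections must be immediate. It does not depend on $k$.

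\begin{theorem}\label{thm:rate}
For all $1\le i\le k$,
\[
p_{i,k}-q_i\asymp\Big(\frac{k}{i(k+1-i)}\Big)^{3/2}k^{-\frac3{2e}}e^{-k/e}.
\]
For fixed $i$, the sequence $p_{i,k}$ is nonincreasing in $k$, and $(p_{i,k}-q_i)\,k^{3/(2e)}e^{k/e}$ converges to a constant $c_i\asymp i^{-3/2}$.
\end{theorem}

By Theorem~\ref{thm:spe}, the same two-sided estimate holds for the actual winning probabilities in every SPE, once $k$ is large and $n\ge50^k$.

We first recall the solution of the immediate model, in our notation.

\begin{theorem}[\cite{GM,KL,MA}; see {\cite[Section 4.3]{EFK}}]
We have $q_j=e^{-x_j}$, where $x_j=\xi_{j+1}$ is given by \eqref{eq:front} with $\theta=0$. Thus $x_1=1$, $x_2=3/2$ and $x_3=47/24$.
\end{theorem}

In \cite{MA}, the equations $f_{j+1}(x_j)=1$ are written out as polynomials in the gaps $x_j-x_{j-1}$, where $x_0=0$. With $\theta=0$, let $u_j=f_{j+1}$ on $[0,x_j]$ and $u_j(x)=e^{x-x_j}$ beyond. Put $u_0=\infty$. Then
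\begin{equation}\label{eq:imm}
w_j:=u_j'=\min\{u_{j-1},1\}+(u_j-1)_+ .
\end{equation}
By Lemma~\ref{lem:front}(a), $u_j(x)\le e^{x-x_j}$, so the series $\Sigma=\sum_{j\ge1}u_j$ converges locally uniformly. Summing \eqref{eq:imm} gives $\Sigma'=1+\Sigma$, so $\Sigma=e^x-1$. We compare the two models through
\[
d_j^\ell=w_j^\ell-w_j,\qquad \delta_j^\ell=u_j^\ell-u_j .
\]
The next lemma shows that their difference at the threshold of agent $j$ decays doubly exponentially in the number of agents below her.

\begin{lemma}\label{lem:contract}
We have $d_j^\ell\ge0$ and $b_{j+1}\le x_j<b_{j+7}$. Moreover, $\delta_j^{j+h}(x_j)\le2^{-2^{h-6}}$ for all $j\ge1$ and $h\ge6$.
\end{lemma}

\begin{proof}
We show $d_j^\ell\ge0$ by induction on $\ell$; the case $\ell=1$ is clear. The hypothesis $u_{\ell-1}^{\ell-1}\ge u_{\ell-1}$ gives $b_\ell\le x_{\ell-1}$, so $u_\ell\le1$ on $[0,b_\ell]$. On this interval the claim follows by comparing \eqref{eq:rec} and \eqref{eq:imm}. For $x\ge b_\ell$ we have $w_j(x)\le e^{x-b_\ell}\max\{1,w_j(b_\ell)\}\le w_j^\ell(x)$.

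Since $\Sigma=e^x-1$, we have $\sum_{j\le\ell}\delta_j^\ell=\sum_{m>\ell}u_m$. For $\ell=j+6$, both $\delta_j^\ell(x_j)$ and $u_\ell^\ell(x_j)$ are therefore at most
\[
\sum_{m\ge j+6}u_m(x_j)\le\sum_{r\ge6}e^{-r/e}<0.36<1/e .
\]
Hence $x_j<b_{j+7}$, and $\eta_h:=\sup_j\delta_j^{j+h}(x_j)$ satisfies $\eta_6\le1/e$.

Let $h\ge7$ and suppose $\eta:=\eta_{h-1}\le1/e$. For $x\le x_j$ we have $x\le b_{j+h}$ and $u_j^{j+h-1}(x)\le u_j(x)+\eta$. The function $u_j$ has slope $1$ on $[x_{j-1},x_j]$, an interval of length at least $1/e$. So
\[
(u_j^{j+h-1}(x)-1)_+\le(x-x_j+\eta)_+ .
\]
The integral of the right side from $0$ to $x$ is convex, vanishes at $x_{j-1}$, and equals $\eta^2/2$ at $x_j$. Subtracting \eqref{eq:imm} from \eqref{eq:rec} and integrating, we get on $[0,x_j]$
\[
\delta_j^{j+h}(x)\le\int_0^{x\wedge x_{j-1}}\delta_{j-1}^{j-1+h}+\frac{e\eta^2}2(x-x_{j-1})_+,
\qquad
u_j(x)=\int_0^{x\wedge x_{j-1}}u_{j-1}+(x-x_{j-1})_+ ,
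\]
where the integrals are absent for $j=1$. Induction on $j$ gives $\delta_j^{j+h}\le\frac e2\eta^2u_j$ on $[0,x_j]$. Thus $\frac e2\eta_h\le(\frac e2\eta_{h-1})^2$, and the claim follows from $\frac e2\eta_6\le\frac12$.
\end{proof}

From now on fix $i$, and put $g_k=e^{b_k}(p_{i,k}-q_i)$. By Lemmas~\ref{lem:rec}(b) and~\ref{lem:front}(a), and by \eqref{eq:gaps},
\begin{equation}\label{eq:bounded}
w_i^\ell(x)\le w_i^i(x)\le e^{x-b_i}\le2^7\qquad(\ell\ge i,\ x\le b_{i+7}).
\end{equation}

\begin{lemma}\label{lem:seed}
For $i\le k\le i+7$ we have $g_k\asymp1$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:bounded}. Put $\nu_i=b_i$, and for $\ell>i$ define $\nu_\ell$ by $u_i^{\ell-1}(\nu_\ell)=1$. Then $\nu_\ell\le b_\ell\wedge x_i$. By \eqref{eq:rec} and Lemma~\ref{lem:rec}(b), $w_i^\ell(x)\ge e^{x-\nu_\ell}$ for $x\ge\nu_\ell$. Let $\alpha_\ell=x_i-\nu_\ell$. As $d_i^\ell\ge0$, and $w_i\le1$ on $[0,x_i]$,
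\[
\frac{\alpha_\ell^2}2\le\int_{\nu_\ell}^{x_i}(e^{x-\nu_\ell}-1)\,dx\le\delta_i^\ell(x_i)=\int_{\nu_{\ell+1}}^{x_i}w_i^\ell\le2^7\alpha_{\ell+1}.
\]
Since $\alpha_i\ge b_{i+1}-b_i\ge1/e$, the numbers $\alpha_i,\dots,\alpha_{i+7}$ exceed a positive absolute constant. Finally, $p_{i,k}\ge e^{-\nu_k}$, so $g_k\ge e^{b_k-\nu_k}(1-e^{-\alpha_k})\ge1-e^{-\alpha_k}$.
\end{proof}

For larger $k$ the difference evolves linearly. Define positive linear operators $L_\ell$ and functions $\psi_m$ by
\[
(L_\ell f)(x)=e^{(x-b_\ell)_+}\int_0^{x\wedge b_\ell}f,\qquad \psi_m(x)=e^{x-b_m}\one\{x>b_m\}.
\]
Note that $w_\ell^\ell=L_\ell w_{\ell-1}^{\ell-1}$. Put $G(m,m)=1$, and $G(m,k)=(L_k\cdots L_{m+1}\psi_m)(b_k)$ for $m<k$. The following estimate is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
For $1\le m<k$ we have $G(m,k)\le1$ and $G(m,k)\asymp\kappa(m,k):=\big(\frac k{m(k-m)}\big)^{3/2}$.
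\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Monotonicity follows from Lemma~\ref{lem:rec}(b), because $w_i^k(x)=p_{i,k}e^x$ for large $x$. By Lemma~\ref{lem:front}(b), $e^{-b_k}k^{3/(2e)}e^{k/e}$ has a positive finite limit. Let $\ell_0=i+7$. In view of Lemma~\ref{lem:seed}, it remains to show that $g_k\asymp\kappa(i,k)$ for $k>\ell_0$, and that $g_k$ converges.

Let $\ell\ge\ell_0$, so that $b_\ell>x_i$. On $[x_i,b_\ell]$, equations \eqref{eq:rec} and \eqref{eq:imm} read $w_i^\ell=u_i^{\ell-1}$ and $w_i=u_i$, so $d_i^\ell=\delta_i^{\ell-1}$. Beyond $b_\ell$ we have $d_i^\ell(x)=g_\ell e^{x-b_\ell}$. Put
\[
D_\ell=d_i^\ell\,\one\{x\ge x_i\},\qquad \chi_\ell=e^{(x-b_\ell)_+}\one\{x\ge x_i\}.
\]
Then $D_\ell=L_\ell D_{\ell-1}+\phi_\ell$ for $\ell>\ell_0$, where $\phi_\ell=\delta_i^{\ell-1}(x_i)\chi_\ell$. With $\phi_{\ell_0}=D_{\ell_0}$, this gives
\begin{equation}\label{eq:sum}
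g_k=D_k(b_k)=\sum_{\ell=\ell_0}^k(L_k\cdots L_{\ell+1}\phi_\ell)(b_k).
\end{equation}

\emph{Lower bound.} All terms are nonnegative, and $\phi_{\ell_0}\ge g_{\ell_0}\psi_{\ell_0}$. So $g_k\ge g_{\ell_0}G(\ell_0,k)\asymp\kappa(i,k)$, by Lemmas~\ref{lem:seed} and~\ref{lem:kernel}.

\emph{Upper bound.} Let $\ell=i+h$. In the iterated integral $L_\ell\cdots L_{i+1}\psi_i$, restrict all $h$ variables to $(b_i,b_{i+1})$. This interval lies below $x_i$ and has length at least $1/e$, so
\[
\chi_\ell\le e^hh!\,L_\ell\cdots L_{i+1}\psi_i .
\]
By \eqref{eq:bounded}, $\phi_{\ell_0}\le2^7\chi_{\ell_0}$. By Lemma~\ref{lem:contract}, $\phi_\ell\le2^{-2^{h-7}}\chi_\ell$ for $h\ge8$. Hence the term $\ell=i+h$ of \eqref{eq:sum} is at most $C_hG(i,k)$, where $C_h=2^{8-2^{h-7}}e^hh!$ is summable. Thus $g_k=O(\kappa(i,k))$.

\emph{Convergence.} As $G\le1$, the same bound shows that it suffices to prove that each term of \eqref{eq:sum} converges as $k\to\infty$. The ratio $\phi_\ell/w_\ell^\ell$ is zero below $x_i$, Lipschitz on $[x_i,b_\ell]$ and constant afterwards. It is therefore a difference of two bounded nondecreasing functions.

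If $r$ is bounded and nondecreasing, then $L_{\ell+1}(rw_\ell^\ell)=\tilde r\,w_{\ell+1}^{\ell+1}$, where $\tilde r(x)$ is the average of $r$ over $[0,x\wedge b_{\ell+1}]$ with weight $w_\ell^\ell$. So $\tilde r$ is nondecreasing, takes values between $\inf r$ and $\sup r$, and attains its maximum at $b_{\ell+1}$. Since $w_k^k(b_k)=1$, the sequence $(L_k\cdots L_{\ell+1}(rw_\ell^\ell))(b_k)$, $k>\ell$, is bounded and nonincreasing. Hence it converges.
\end{proof}

\subsection{Social Welfare}\label{sec:welfare}

Under ranked tie breaking the first selection is exponentially early in $k$, so many agents are served before any good award arrives.

\begin{theorem}\label{thm:welfare}
Let $n\to\infty$ and then $k\to\infty$. On every instance, the SPE of Proposition~\ref{prop:exist} has expected welfare at least $(1-1/e-o(1))\OPT$. If $y_1=\dots=y_k=1$ and the other awards are $0$, every SPE has expected welfare at most $(1-1/e+o(1))\OPT$.
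\end{theorem}

\begin{proof}
For the lower bound, let $P$ be the number of awards assigned by round $n-k$. All but the first of them are records that arrive after the first assignment. By Theorem~\ref{thm:spe}, $\E[P]\le1+b_k+o(1)=(1/e+o(1))k$. With probability at least $1-k^2/n$, all of $y_1,\dots,y_k$ arrive by round $n-k$. In that event, for each $j\le k$, at least $\min\{j,k-P\}\ge j(1-P/k)$ of the top $j$ awards are assigned. Summation by parts shows that the welfare is then at least $(1-P/k)\OPT$.

For the upper bound, redefine $\zeta_1=e^{-b_k}$ and $\zeta_{m+1}=\max\{e^{-b_{k-m}},\zeta_m/Z_m\}$. By Theorem~\ref{thm:spe}, Lemma~\ref{lem:basic}(d) and (R1), for $m<k$ the normalized time of the $m$th assignment, truncated at $1$, converges in distribution to $\zeta_m\wedge1$ along any sequence of SPEs. By (R2), the expected number of agents who receive $0$ is at least $\sum_{m<k}\E[(1-\zeta_m)_+^k]-o(1)$. We have $b_\ell\ge(\ell-1)/e$, so the law of large numbers gives, almost surely and uniformly in $m<k$,
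\[
\ln\zeta_m=\max_{1\le r\le m}\Big(-b_{k-r+1}+\sum_{j=r}^{m-1}\ln\frac1{Z_j}\Big)\le-\frac ke+m+o(k).
\]
For fixed $\eta>0$, the terms with $m\le(1-\eta)k/e$ therefore tend to $1$ uniformly.
\end{proof}

\section{Discussion and Future Directions}\label{sec:future}

With many agents, the two tie-breaking rules lead to very different outcomes. A lottery wastes fewer than $0.59$ of the top $k$ awards in expectation, while a ranking wastes at least about $k/e$ of them. Under a ranking, the right to defer is worth exponentially little to every agent. Some questions remain.
\begin{itemize}
\item Theorem~\ref{thm:spe} needs $n$ to be exponential in $k$. When $n$ is much smaller than $e^{k/e}$, the lowest thresholds fall before the first round, and a different description is needed.
\item The welfare lower bound of Theorem~\ref{thm:welfare} is proved for one SPE. Extending it to all SPEs requires control of the last $k$ rounds, where agents compete for lower places.
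\item We show that the constants $c_i$ exist and determine their order, but we have no closed form for them.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

The game is finite and the lexicographic order is preserved by averaging, so it suffices to rule out deviations in a single round.

Consider first a round $t>n-k$, and let $r=(n-t)_+$. In an open game, the top agent selects the leading award, and the next $r$ agents \emph{wait} by selecting it too. In a closed game, the first $r$ agents wait by passing. If there are fewer such agents, all of them wait. In both cases the remaining agents, in order of rank, select the best available awards not selected by anybody above them.

The top agent in an open game wins surely if she is alone or $r=0$. Otherwise she wins with probability at least $t/n>1/2$, and a deviation hands this probability to the second agent. The $j$th waiting agent wins if the next $j$ arrivals are the only remaining records. A deviation by her either changes nothing or gives her a losing award.

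Consider any other agent, and let $y$ be her prescribed award. All available awards above $y$ go to higher-ranked agents in this round. In each of the next $r$ rounds, one of the $r$ agents who are now waiting takes the best available award. So every award above $y$ goes to somebody else whatever she does, and $y$ gives her the best place she can get.

For $t\le n-k$ we proceed backwards. In a closed game everybody passes. In an open game we fix the actions from the lowest rank upwards. An agent selects the leading award if she weakly prefers receiving it to the outcome of the actions already fixed, and passes otherwise. Her action matters only if all agents above her pass, so switching between these two actions does not help. A lone agent in an open game wins surely. In all other cases a non-leading award loses, while passing wins with positive probability, as in the proof of Lemma~\ref{lem:basic}(d). \qed

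\section{Proof of Lemma~\ref{lem:front}}\label{app:front}

\paragraph{The gaps.}
Let $I_\ell(x)=\int_0^xf_\ell$. We claim that $\xi_{\ell+1}>\xi_\ell$ and $I_\ell<f_\ell$ on $(0,\xi_{\ell+1})$. This is clear for $\ell=1$. For $\ell\ge2$ and $0<x\le\xi_\ell$, induction gives $I_\ell(x)=\int_0^xI_{\ell-1}<\int_0^xf_{\ell-1}=f_\ell(x)$. So $I_\ell(\xi_\ell)<1$, and $I_\ell<1\le f_\ell$ on $[\xi_\ell,\xi_{\ell+1})$. The claim gives $f_\ell'\ge f_\ell$ on $(0,\xi_\ell)$, whence $f_\ell(x)\le e^{x-\xi_\ell}$.

For $\ell\ge2$, define $\Phi_\ell$ on $[0,1]$ by $I_\ell=\Phi_\ell(f_\ell)$ on $[0,\xi_\ell]$, and put $\Phi_1=0$. The slope of $f_{\ell+1}$ where it equals $v\in(0,1)$ is the value of $f_\ell$ where $I_\ell=v$. This is
\[
\Psi_\ell(v)=\begin{cases}\Phi_\ell^{-1}(v),&v\le\Phi_\ell(1),\\1+\theta(v-\Phi_\ell(1)),&v>\Phi_\ell(1),\end{cases}
\qquad\text{and so}\qquad
\Phi_{\ell+1}(z)=\int_0^z\frac{v\,dv}{\Psi_\ell(v)} .
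\]
A larger $\Phi_\ell$ gives a smaller $\Psi_\ell$, and hence a larger $\Phi_{\ell+1}$. Since $\Phi_2\ge\Phi_1$, the sequence $\Phi_\ell$ is nondecreasing. The identity $\int_0^{\xi_{\ell+1}-\xi_\ell}e^{\theta x}dx=1-\Phi_\ell(1)$ shows that the gaps are nonincreasing. Induction in \eqref{eq:front} also gives $f_\ell(x)\le e^{ex-(\ell-1)}$, so $\xi_\ell\ge(\ell-1)/e$. Hence no gap is below $1/e$, which proves (a).

\paragraph{A transform identity.}
For $\lambda>1$ let $J_\ell=\int_0^\infty e^{-\lambda x}f_\ell(x)\,dx$. For $\ell\ge2$ let $\beta_\ell=e^{\theta(\xi_\ell-\xi_{\ell-1})}-\theta$. These numbers are nonincreasing and lie in $[e^{1/e}-1,1]$. The function $f_{\ell-1}-f_\ell'$ is zero below $\xi_\ell$ and equals $\beta_\ell e^{\theta(x-\xi_\ell)}$ above it. Integration by parts gives $\lambda J_\ell=J_{\ell-1}-\beta_\ell e^{-\lambda\xi_\ell}/(\lambda-\theta)$. As $J_1=1/(\lambda-\theta)$,
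\begin{equation}\label{eq:laplace}
\sum_{\ell=2}^M\beta_\ell\lambda^{\ell-2}e^{-\lambda\xi_\ell}=1-(\lambda-\theta)\lambda^{M-1}J_M .
\end{equation}
Fix $1<\lambda<e$. Using $f_M\le e^{ex-(M-1)}$ below $(M-1)/e$, and $f_M\le e^{x-(M-1)/e}$ above it, we get $J_M=O(e^{-\lambda M/e})$. Since $\lambda e^{-\lambda/e}<1$, the sum in \eqref{eq:laplace} tends to $1$.

Put $\rho_\ell=e^{\ell-2-e\xi_\ell}\le1/e$ and $\mu_\ell=\beta_\ell\rho_\ell$. By (a), $\mu_\ell$ is nonincreasing. By \eqref{eq:laplace} with $\lambda=e$, we have $\sum_{\ell\ge2}\mu_\ell\le1$. Now take $\lambda=e(1-\epsilon)$ with $0<\epsilon\le1/4$, and let $s=-\epsilon-\ln(1-\epsilon)\ge\epsilon^2/2$. The limit of \eqref{eq:laplace} becomes
\begin{equation}\label{eq:taub}
1-\sum_{\ell\ge2}\mu_\ell e^{-(\ell-2)s}=\sum_{\ell\ge2}\mu_\ell(\rho_\ell^{-\epsilon}-1)e^{-(\ell-2)s}.
\end{equation}

\paragraph{Asymptotics.}
We first bound the right side crudely. The terms with $\ell>\epsilon^{-3}$ contribute $O(\epsilon^{-2}e^{-1/(2\epsilon)})=O(\epsilon)$. Every term is at most $\epsilon\rho_\ell^{3/4}\ln(1/\rho_\ell)=O(\epsilon\rho_\ell^{0.7})$, so the terms with $\rho_\ell<\ell^{-3}$ also contribute $O(\epsilon)$. In the remaining terms $\rho_\ell\ge\epsilon^9$, so $\rho_\ell^{-\epsilon}-1=O(\epsilon\ln\frac1\epsilon)$. Thus \eqref{eq:taub} is $O(\epsilon\ln\frac1\epsilon)$.

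Letting $\epsilon\to0$ gives $\sum\mu_\ell=1$. Taking $\epsilon=M^{-1/2}$ then gives $\sum_{\ell>M}\mu_\ell=O(M^{-1/2}\ln M)$. By monotonicity $\rho_\ell=O(\ell^{-3/2}\ln\ell)$, so $\sum\rho_\ell^{0.7}<\infty$. We may therefore divide \eqref{eq:taub} by $\epsilon$ and use dominated convergence:
\[
1-\sum_{\ell\ge2}\mu_\ell e^{-(\ell-2)s}\sim H\sqrt{2s}\quad(s\to0),\qquad H=\sum_{\ell\ge2}\mu_\ell\ln\frac1{\rho_\ell}\in(0,\infty).
\]
Karamata's Tauberian theorem \cite[Section XIII.5]{Feller} says that a monotone sequence $a_M\ge0$ with $\sum a_Me^{-Ms}\sim Cs^{-1/2}$ satisfies $a_M\sim C/\sqrt{\pi M}$. Applied to the tails of $\mu$, it gives $\sum_{\ell>M}\mu_\ell\sim H\sqrt{2/(\pi M)}$. This proves (c), by \eqref{eq:laplace} with $\lambda=e$. Since $\mu_\ell$ is monotone, comparing $\mu_M$ with its averages over $[(1-\eta)M,M]$ and $[M,(1+\eta)M]$, and letting $\eta\to0$, gives $\mu_M\sim H(2\pi)^{-1/2}M^{-3/2}$. As $\beta_\ell$ has a positive limit, so does $\ell^{3/2}\rho_\ell$. This is (b). \qed

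\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

For $m<k$, let $K(m,k)$ be the integral of $e^{z_m-b_m}$ over the region
\[
\Omega=\{b_m<z_m<\dots<z_{k-1}<b_k,\quad z_r\le b_r\text{ for }m<r<k\}.
\]
The function $L_\ell\cdots L_{i+1}\psi_i$ equals $G(i,\ell)\psi_\ell$ beyond $b_\ell$, and is the integral of its predecessor below $b_\ell$. Substituting this repeatedly gives
\begin{equation}\label{eq:renewal}
G(i,k)=\sum_{m=i}^{k-1}G(i,m)K(m,k).
\end{equation}
We have $\psi_m\le w_m^m$, with equality almost everywhere for $m=1$. Hence $G\le1$ and $G(1,k)=1$. In particular, $\sum_{m<k}K(m,k)=1$.

We first show that $K\asymp\kappa$. Let $N=k-m$. By \eqref{eq:gaps}, $K(m,k)$ lies between the volume $|\Omega|$ and $2|\Omega|$. By Lemma~\ref{lem:front}(b),
\begin{equation}\label{eq:length}
e(b_k-b_m)=N+\tfrac32\ln(k/m)+O(1).
\end{equation}

\paragraph{Lower bound on $K$.}
The case $N=1$ follows from \eqref{eq:gaps}. For $N\ge2$, place $z_m<z_{m+1}$ in $(b_m,b_{m+1})$, which gives volume at least $1/(2e^2)$. Place the other $N-2$ points in $(b_{m+1},b_k)$, and let $B$ be the length of this interval. The sequence $b_\ell$ is concave, so it suffices that the $r$th of these points is at most $b_{m+1}+rB/(N-1)$ for every $r$. For almost every configuration, exactly one of the $N-1$ cyclic shifts of the spacings has this property. Hence
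\[
|\Omega|\ge\frac1{2e^2}\cdot\frac{B^{N-2}}{(N-1)!}.
\]
Write $eB=N-1+D$. Then $0\le D=\frac32\ln(k/m)+O(1)=O(\ln N)$, so $D^2=O(N)$. By Stirling's formula,
\[
\frac{B^{N-2}}{(N-1)!}\asymp N^{-3/2}\Big(1+\frac D{N-1}\Big)^{N-1}\asymp N^{-3/2}e^D\asymp\kappa(m,k).
\]

\paragraph{Upper bound on $K$.}
For $N<6$ use $K\le1$. Otherwise let $M=\lfloor N/3\rfloor$, and let $\Gamma_r$ be the partial sums of independent exponential variables of mean one. The vector $(\Gamma_1,\dots,\Gamma_{N+1})$ has density $e^{-\Gamma_{N+1}}$. Substitute $\Gamma_r=e(z_{m+r-1}-b_m)$ for $r\le N$. This gives $|\Omega|=e^{e(b_k-b_m)-N}\varphi$, where $\varphi$ is the density of $\Gamma_{N+1}$ at $e(b_k-b_m)$, restricted to the event that the constraints of $\Omega$ hold.

By Lemma~\ref{lem:front}(a), $b_{m+r-1}-b_m\le b_r$ and $e(b_k-b_{k-r})\ge r$. So the constraints imply both
\[
\mathcal A=\{\Gamma_r\le eb_r\text{ for }2\le r\le M\}\quad\text{and}\quad
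\mathcal B=\{\Gamma_{N+1}-\Gamma_{N+1-r}\ge r\text{ for }1\le r\le M\}.
\]
Iterating \eqref{eq:front} with $\theta=1$ and using $f_1\ge1$, we get
\[
\Pr[\mathcal A]\le e^M\int_0^\infty e^{-ex}f_M(x)\,dx=O(M^{-1/2}),
\]
by Lemma~\ref{lem:front}(c). A random walk with mean zero and finite positive variance stays nonnegative for $M$ steps with probability $O(M^{-1/2})$ \cite[Sections XII.7 and XVIII.5]{Feller}. Thus $\Pr[\mathcal B]=O(M^{-1/2})$. The two events depend on the first and the last $M$ increments, respectively. The sum of the remaining increments is independent of them and has density $O(N^{-1/2})$. So $\varphi=O(N^{-3/2})$, and \eqref{eq:length} gives $K=O(\kappa)$.

\paragraph{From $K$ to $G$.}
Fix absolute constants $0<c<1<C$ with $c\kappa\le K\le C\kappa$, and note that $\kappa(m,k)=(\frac1m+\frac1{k-m})^{3/2}$. By \eqref{eq:renewal}, $G\ge K\ge c\kappa$. Also $G(1,k)=1\le\kappa(1,k)$. For $i\ge2$ we prove $G(i,k)\le A\kappa(i,k)$ by induction on $k$, with an absolute constant $A$ chosen below.

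Since $K(1,k)\ge c$, we have $\sum_{m\ge i}K(m,k)\le1-c$. Choose $\eta\in(0,1)$ with $(1-c)(1-\eta)^{-3/2}\le1-c/2$, and let $R\ge1$ be an integer. Write $N=k-i$ and $d=m-i$, and split the sum \eqref{eq:renewal} into three parts.
\begin{itemize}
\item If $d\ge(1-\eta)N$, then $\kappa(i,m)\le(1-\eta)^{-3/2}\kappa(i,k)$. These terms contribute at most $(1-c/2)A\kappa(i,k)$.
\item If $R\le d<(1-\eta)N$, then
\[
\kappa(i,m)\kappa(m,k)=\kappa(i,k)\Big(\frac N{d(N-d)}\Big)^{3/2}\le\kappa(i,k)(\eta d)^{-3/2}.
\]
These terms contribute at most $3C\eta^{-3/2}R^{-1/2}A\kappa(i,k)$.
\item There are at most $R$ other terms. In each of them $G(i,m)\le1$ and $K(m,k)\le C\eta^{-3/2}\kappa(i,k)$.
\end{itemize}
Choose $R$ with $3C\eta^{-3/2}R^{-1/2}\le c/4$, and then $A$ with $RC\eta^{-3/2}\le cA/4$. The three parts add up to at most $A\kappa(i,k)$. \qed

\end{document}
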